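\documentclass[11pt]{article}

\usepackage[left=24mm, right=24mm, top=30mm, bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\hilbert}{\mathbb{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{{\mathbb{S}^2}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{High-frequency asymptotics for arbitrary transforms of\\ Gaussian spherical random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the high-frequency behavior of $F(G)$, where $G$ is an isotropic Gaussian field on the sphere with power spectrum $C_\ell\sim c\,\ell^{-\alpha}$, $2<\alpha<4$, and $F$ is any square-integrable function. Along subsequences, the normalized sample power spectrum converges to an integral of the local times of $G$, and the frequency components have mixed Gaussian limits. For these spectra, this answers a problem of Marinucci and Peccati and proves their conjectured equivalence between high-frequency ergodicity and high-frequency Gaussianity, for all real-valued and Hilbert-valued transforms.
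\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In Cosmology, a spherical random field is observed only once, so that statistical procedures can be justified only by letting the resolution grow \cite{MP:11}. Two properties are central in this regime. A field is \emph{high-frequency ergodic} if the ratio between its sample and its true power spectrum tends to one. It is \emph{high-frequency Gaussian} if its standardized frequency components, evaluated at a point, are asymptotically normal.

For Gaussian fields both properties hold. Quantitative results are given in \cite{MP:ergodicity} for the real-valued case, and in \cite{caponera} for the power spectrum operators of Hilbert-valued fields. The proofs use the independence of the harmonic coefficients, which under isotropy characterizes Gaussianity \cite{BM:07}.

The standard non-Gaussian models are the \emph{subordinated} fields $F(G)$, with $G$ Gaussian and isotropic. Marinucci and Peccati \cite[Problem (P-III)]{MP:clt} asked for the asymptotic law of their frequency components, for every square-integrable $F$. They gave conditions for asymptotic normality when $F$ is a Hermite polynomial, and analyzed them in detail in degrees two and three. In \cite{MP:ergodicity} they conjectured that ergodicity and Gaussianity are equivalent for Hermite transforms, and probably in greater generality, and they studied the quadratic case. These works rely on the fourth moment theorem in a fixed Wiener chaos. For an irregular $F$, such as the indicator function of an excursion set, every fixed chaos carries a vanishing fraction of the variance at high frequency, and a different method is needed.

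In this paper, we treat \emph{every} square-integrable $F$, assuming only that the spectrum of $G$ is positive and satisfies $C_\ell\sim c\,\ell^{-\alpha}$ with $2<\alpha<4$. These are the fields with H\"older index $H=\alpha/2-1\in(0,1)$, see \cite{LMX:18}; they include the Whittle--Mat\'ern models with smoothness below one. We show that each subsequential limit is described by a single measure $\mu$ on the real line, which records the levels of $G$ at which $F$ generates high frequencies. The normalized sample spectrum converges to the integral of the local times of $G$ against $\mu$. The frequency component at $x$ converges to a Gaussian variable with random variance, given by a similar integral along the great circles through $x$. Ergodicity and Gaussianity then both amount to $\mu$ being the Lebesgue measure. All estimates are uniform in $F$, so that the equivalence extends to Hilbert-valued transforms. The case $\alpha\ge4$, and spectra that are not asymptotic to a power, are not covered.

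Random limits of the form $\int F'(G)^2$ appear in \cite{CW:04} for quadratic variations of smooth transforms on Euclidean domains. Mixed Gaussian limits were obtained in \cite{JNNP:23} for additive functionals of fractional Brownian motion, by a martingale representation and with a local time as variance, and in \cite{GV:23} for Fourier coefficients of multiplicative chaos on the circle. On the sphere, they occur in \cite{BLM:26} for models whose spectrum is randomized by construction. Our proof replaces chaos expansions with a martingale in the spatial scale, built on a finite-range decomposition of $G$. Such decompositions are a standard tool in mathematical physics, see for instance \cite{Ba:13}.

Section \ref{sec::back} fixes the notation. In Section \ref{sec::scale} we construct the decomposition and the local times, and we find the order of magnitude of the spectrum of $F(G)$. In Section \ref{sec::high-freq} we prove the limit theorem (Theorem \ref{theo::limit}) and the equivalence (Theorem \ref{theo::equiv}), and we work out some examples. The Appendix contains a standard martingale lemma.

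\section{Notation and background}\label{sec::back}

We denote by $\sigma$ the uniform \emph{probability} measure on $\s$ and by $d$ the geodesic distance. The standard Gaussian measure on $\R$ is $\gamma$, and $g_t$ is the centered Gaussian density with variance $t$. We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if also $B\lesssim A$. Implied constants may depend on the law of $G$, but never on $\ell$ or on the transform $F$.

\paragraph{Harmonic analysis on the sphere}
Let $\mathcal Y_\ell$ be the space of real spherical harmonics of degree $\ell$, with basis $\{Y_{\ell,m}\}$ orthonormal in $L^2(\sigma)$, and let $P_\ell$ be the Legendre polynomials. For a kernel $\Gamma$ on $[-1,1]$, set $\widehat\Gamma(\ell)=\frac12\int_{-1}^1\Gamma P_\ell$. The Funk--Hecke formula reads
\begin{equation}\label{eq::funk}
\int_\s \Gamma(\langle y,y'\rangle)\psi(y')\,d\sigma(y')=\widehat \Gamma(\ell)\,\psi(y),\qquad \psi\in\mathcal Y_\ell .
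\end{equation}
The power spectrum of an isotropic field with covariance $\Gamma$ is $\widehat\Gamma$. We write $\Gamma_1\preceq \Gamma_2$ if $\widehat \Gamma_1\le\widehat \Gamma_2$. This order is preserved under multiplication by a positive definite kernel. Since $P_\ell P_n$ is a convex combination of the $P_{n'}$ with $|n'-\ell|\le n$, positive definite kernels satisfy
\begin{equation}\label{eq::product}
\widehat{\Gamma_1\Gamma_2}(\ell)\le\sum_{n\ge0}(2n+1)\widehat \Gamma_2(n)\max_{|n'-\ell|\le n}\widehat \Gamma_1(n').
\end{equation}
We shall also use $1-P_n(\cos\theta)\le n(n+1)\theta^2/4$ and, for smooth $\Gamma$,
\begin{equation}\label{eq::moments}
\sum_{n\ge0}(2n+1)n^2(n+1)^2\,\widehat \Gamma(n)=8\Gamma''(1)+4\Gamma'(1).
\end{equation}
For $x\in\s$, define
$$
\psi_{\ell,x}(y)=\sqrt{2\ell+1}\,P_\ell(\langle x,y\rangle),\qquad \kappa_x(y)=\frac{2}{\pi\sin d(x,y)} .
$$
Then $\int\psi_{\ell,x}^2\,d\sigma=\int\kappa_x\,d\sigma=1$. For $\ell\ge1$, Bernstein's inequality gives $\psi_{\ell,x}^2\le3\kappa_x$. Laplace's formula gives
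$$\psi_{\ell,x}=\sqrt{2\kappa_x}\,\cos\big((\ell+\tfrac12)d(x,\cdot)-\tfrac\pi4\big)+o(1),$$
locally uniformly away from $\pm x$; see \cite[Theorems 7.3.3 and 8.21.2]{szego}. By the Riemann--Lebesgue lemma, weakly in $L^{4/3}(\sigma)$,
\begin{equation}\label{eq::weak}
\psi_{\ell,x}^2\rightharpoonup\kappa_x,\qquad \psi_{\ell,x}\psi_{\ell,x'}\rightharpoonup0\quad\text{if }x'\ne\pm x .
\end{equation}

\paragraph{Stable convergence}
Let $V\ge0$ be a random variable. We say that $X_\ell\to\sqrt V\,Z$ \emph{stably} if $\Ex[Ye^{itX_\ell}]\to\Ex[Ye^{-t^2V/2}]$ for every $t\in\R$ and every bounded random variable $Y$. Here $Z$ is a standard Gaussian variable, defined on an extension of the probability space and independent of all the rest. The definition for random vectors is analogous \cite{JS:03}.

\section{Subordinated fields: definition and spectral characteristics}\label{sec::scale}

\begin{condition}\label{cond::1}
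$G=\{G(x),\,x\in\s\}$ is a centered isotropic Gaussian field with unit variance and covariance $\rho$. Its spectrum $C_\ell=\widehat\rho(\ell)$ is positive, and $C_\ell\sim c\,\ell^{-\alpha}$ for some $c>0$ and $\alpha=2+2H$, $0<H<1$.
\end{condition}

This condition is in force throughout. It implies $\Ex(G(y)-G(y'))^2\lesssim d(y,y')^{2H}$, and we work with a continuous version of $G$. We also fix $\beta\in(0,\sqrt{C_0})$ and write $G=\beta Z_0+G'$, where $Z_0$ is a standard Gaussian variable, constant on the sphere, and $G'$ is an independent isotropic Gaussian field.

\begin{definition}
Let $\hilbert$ be a separable real Hilbert space and $F\in L^2(\gamma;\hilbert)$. For $\ell\ge1$, set $a_{\ell,m}=\int F(G)Y_{\ell,m}\,d\sigma$ and $T_\ell=\sum_m a_{\ell,m}Y_{\ell,m}$. As in \cite{caponera}, the power spectrum operator and its sample counterpart are
$$
\mathscr F_\ell=\Ex[a_{\ell,0}\otimes a_{\ell,0}],\qquad \hat{\mathscr F}_\ell=\frac1{2\ell+1}\sum_{m=-\ell}^\ell a_{\ell,m}\otimes a_{\ell,m}.
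$$
For $b\in\R$, we denote by $\mathscr F_\ell(b)$ the power spectrum operator of $F(b+G')$. The traces of these three operators are denoted by $\CC_\ell$, $\hat\CC_\ell$ and $\CC_\ell(b)$.
\end{definition}

Until Section \ref{sec::equiv}, $F$ is real-valued and not a.e.\ constant. Let $F=\sum_{q\ge0}f_qH_q/\sqrt{q!}$ be its Hermite expansion and $\Psi(t)=\sum_{q\ge1}f_q^2t^q$. Then $\CC_\ell=\widehat{\Psi(\rho)}(\ell)$, which is positive because $\rho^q\succeq C_0^{q-1}\rho$. For $\psi\in\mathcal Y_\ell$ we put $a(\psi)=\int F(G)\psi\,d\sigma$, so that
\begin{equation}\label{eq::basic}
T_\ell(x)=\sqrt{2\ell+1}\,a(\psi_{\ell,x}),\qquad \hat\CC_\ell=\int_\s a(\psi_{\ell,x})^2\,d\sigma(x).
\end{equation}

\subsection{Scale decomposition and local times}

Fix a smooth function $k\ge0$ on $[0,\infty)$ that equals $1$ near $0$ and vanishes on $[1/3,\infty)$. For $0<s\le1$, let $k_s(y,z)$ be the multiple of $k(d(y,z)/s)$ that has integral one in $z$, and set
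$$\Phi_s(\langle y,y'\rangle)=\int k_s(y,z)k_s(z,y')\,d\sigma(z).$$
The kernel $\Phi_s$ is nonnegative and positive definite, has integral one, and vanishes at distances $\ge s$. Moreover,
$$
\Phi_s(1)\asymp s^{-2},\qquad \widehat\Phi_s(n)\lesssim(1+sn)^{-4},\qquad \widehat\Phi_s(n)\ge\tfrac12\ \text{ if } sn\le1 .
$$
The second bound holds because the Laplacian of $k_s(y,\cdot)$ has $L^1$ norm $O(s^{-2})$.

\begin{lemma}\label{lemma::dec}
There are $s_0\in(0,1]$ and a function $w(s)\asymp s^{\alpha-1}$ on $(0,s_0]$ such that the numbers $R_n=C_n-\int_0^{s_0}\widehat\Phi_s(n)w(s)\,ds$ satisfy $R_n>0$, $R_0>\beta^2$ and $R_n=o(n^{-\alpha})$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma::dec}]
Since $P_n(\cos(t/n))\to J_0(t)$ locally uniformly, $\widehat\Phi_{t/n}(n)$ converges for each $t>0$. As $\alpha<4$, dominated convergence yields $c_1>0$ and $\varepsilon_n\to0$ such that
$$C_n=c_1\int_0^1\widehat\Phi_s(n)s^{\alpha-1}ds+\varepsilon_nn^{-\alpha}.$$
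Let $\eta:(0,1]\to[0,1]$ be nondecreasing with $\eta(0+)=0$. The integral $\int_0^1\widehat\Phi_s(n)\eta(s)s^{\alpha-1}ds$ is $o(n^{-\alpha})$, and it is $\gtrsim\eta(1/(2n))n^{-\alpha}$. Put $w(s)=c_1(1-\eta(s))s^{\alpha-1}$. If $\eta$ tends to zero slowly enough, the choice $s_0=1$ gives $R_n=o(n^{-\alpha})$, and $R_n>0$ for all $n$ larger than some $n_0$. Decreasing $s_0$ increases $R_n$, by $O(n^{-4})$. Since $R_n\to C_n$ as $s_0\to0$ for each $n\le n_0$, any sufficiently small $s_0$ has the required properties.
\end{proof}

We can therefore realize $G$ as $G_0$, where
$$
G_s(y)=G_{s_0}(y)+\int_s^{s_0}\sqrt{w(t)}\,\langle k_t(y,\cdot),dW_t\rangle,\qquad 0\le s\le s_0 .
$$
Here $G_{s_0}$ is an isotropic Gaussian field with spectrum $(R_n)$, containing the summand $\beta Z_0$, and $W$ is an independent cylindrical Brownian motion on $L^2(\sigma)$. Let $\FF_s$ be generated by $Z_0$, $G_{s_0}$ and the increments of $W$ on $[s,s_0]$; we take $\FF_0$ as the underlying $\sigma$-field. Time runs backwards: $(G_s)$ is a martingale as $s$ decreases to $0$. By Doob's inequality in $C(\s)$,
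\begin{equation}\label{eq::sup}
\sup_{s,y}|G_s(y)|<\infty\quad\text{almost surely}.
\end{equation}
The decomposition has \emph{finite range}: given $\FF_r$, the restrictions of $(G_s)_{s\le r}$ to two sets at distance $\ge r$ are independent.

The variance $v(s)$ of $G(y)-G_s(y)$ satisfies $v'(s)\asymp s^{2H-1}$. The covariance $\rho_s$ of $G_s$ satisfies $\rho_s\preceq\rho$, $\rho_s(1)=1-v(s)\ge R_0$, and
\begin{equation}\label{eq::coarse}
\widehat{\rho_s}(n)\lesssim(n+1)^{-\alpha}\left(\eta_n+(1+s(n+1))^{\alpha-4}\right),
\end{equation}
for a sequence $\eta_n\downarrow0$ that does not depend on $s$. In particular, for each fixed $r>0$,
\begin{equation}\label{eq::incr}
\Ex(G_r(y)-G_r(y'))^2=o(d(y,y')^{2H})\qquad\text{as }d(y,y')\to0 .
\end{equation}

\begin{lemma}\label{lemma::two}
For $0<s\le s_0$, let $h_s\ge0$ be functions on $\R$ with $\int h_s\le N_s$ and $\sup h_s\le s^{-H}N_s$. Then, for $s,t,r\in(0,s_0]$,
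$$
\Ex[h_t(G_t(z))\mid\FF_r]\lesssim r^{-H}N_t,\qquad \Ex[h_s(G_s(y))h_t(G_t(z))]\lesssim d(y,z)^{-H}N_sN_t .
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma::two}]
If $t\ge r/2$, the first bound follows from the assumption on $\sup h_t$. Otherwise, the conditional density of $G_t(z)$ is $\lesssim r^{-H}$. For the second bound, assume $s\le t$, set $r=\min(d(y,z),s_0)$, and note that $\Ex h_s(G_s(y))\lesssim N_s$. If $t\ge r$, use again the bound on $\sup h_t$. If $t<r$, the two factors are independent given $\FF_r$, and the first bound applies.
\end{proof}

We shall combine this lemma with Young's inequality, in the form
\begin{equation}\label{eq::young}
\iint_{d(y,z)\le r}|\kappa(y)\kappa(z)|\,d(y,z)^{-H}d\sigma(y)d\sigma(z)\lesssim r^{1-H}\|\kappa\|_{L^{4/3}}^2 .
\end{equation}
For $a\in\R$ and $\kappa\in L^{4/3}(\sigma)$, the variables $\Lambda_r^a(\kappa)=\int g_{v(r)}(G_r(y)-a)\kappa(y)\,d\sigma(y)$ form a martingale as $r\downarrow0$. The finite range, Lemma \ref{lemma::two} and \eqref{eq::young} give
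$$\Ex(\Lambda^a_s(\kappa)-\Lambda^a_r(\kappa))^2\lesssim r^{1-H}\|\kappa\|^2_{L^{4/3}},\qquad s<r.$$
Hence $\Lambda^a_r(\kappa)$ converges in $L^2$, uniformly in $a$. The limit $\Lambda^a(\kappa)$, of which we take a measurable version, is the \emph{local time} of $G$ at level $a$ with weight $\kappa$ (see \cite{GH:80}). Indeed, it satisfies the occupation formula
$$\int f(a)\Lambda^a(\kappa)\,da=\int f(G)\kappa\,d\sigma,$$
for $f$ continuous with compact support by taking limits, and then for all measurable $f\ge0$ when $\kappa\ge0$.

For a finite signed measure $\mu$ on $\R$, or a positive one with $\int g_1\,d\mu<\infty$, define
$$
V_\mu(\kappa)=\int_\R\Lambda^a(\kappa)\,\mu(da).
$$
We have $\Ex V_\mu(\kappa)=\int g_1\,d\mu\int\kappa\,d\sigma$ and
\begin{equation}\label{eq::condV}
\Ex[V_\mu(\kappa)\mid\FF_r]=\int(\mu*g_{v(r)})(G_r)\,\kappa\,d\sigma,\qquad
\Ex[V_\mu(\kappa)\mid Z_0]=(\mu*g_{1-\beta^2})(\beta Z_0)\int\kappa\,d\sigma .
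\end{equation}

\subsection{The order of the power spectrum}

Let $U_s=F*g_{v(s)}$ and $u_s(y)=U_s'(G_s(y))$. The Hermite expansion gives
$$
\Ex[u_s(y)u_s(y')]=\Psi'(\rho_s(\langle y,y'\rangle)),\qquad \Ex\, U_s''(G_s(y))^2=\Psi''(1-v(s)).
$$
We set $D(s)=\Ex u_s(y)^2=\Psi'(1-v(s))$, which is nonincreasing in $s$. Since $\Psi$ has nonnegative coefficients,
\begin{equation}\label{eq::deriv}
\Psi^{(i+1)}(t)\le i!\,\varepsilon^{-i}\,\Psi'(t+\varepsilon),\qquad 0\le t<t+\varepsilon<1 .
\end{equation}
Apply It\^o's formula to the martingale $U_s(G_s(y))=\Ex[F(G(y))\mid\FF_s]$ and integrate against $\psi\in\mathcal Y_\ell$. We obtain $a(\psi)=A_r(\psi)+M_r(\psi)$, where
\begin{equation}\label{eq::ito}
A_r(\psi)=\int U_r(G_r)\psi\,d\sigma,\qquad M_r(\psi)=\int_0^r\sqrt{w(s)}\,\langle k_s*(u_s\psi),dW_s\rangle ,
\end{equation}
and $k_s*$ is the integral operator with kernel $k_s$, a contraction of $L^2(\sigma)$. The martingale $M_r(\psi)$ has total quadratic variation
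\begin{equation}\label{eq::Q}
Q_r(\psi)=\int_0^rw(s)\iint u_s(y)\psi(y)\,u_s(y')\psi(y')\,\Phi_s(\langle y,y'\rangle)\,d\sigma(y)d\sigma(y')\,ds .
\end{equation}
By \eqref{eq::funk}, if $\|\psi\|_{L^2}=1$, then
\begin{equation}\label{eq::var}
\Ex A_r(\psi)^2=\widehat{\Psi(\rho_r)}(\ell),\qquad \Ex Q_r(\psi)=\int_0^rw(s)\,\widehat{\Phi_s\Psi'(\rho_s)}(\ell)\,ds,
\end{equation}
and these two quantities add up to $\CC_\ell$.

\begin{proposition}\label{prop::order}
Let $\EE_\ell=\int_0^{1/\ell}s^{\alpha-1}D(s)\,ds$. Then $\CC_\ell\asymp\EE_\ell$ for all $\ell$ larger than a constant independent of $F$. Moreover, for $K\ge1$,
\begin{equation}\label{eq::negl}
\limsup_{\ell\to\infty}\ \sup_F\ \frac{\widehat{\Psi(\rho_{K/\ell})}(\ell)}{\CC_\ell}\lesssim K^{H-1}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop::order}]
By a change of variables and the monotonicity of $D$, for fixed $K,b>0$ and large $\ell$,
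\begin{equation}\label{eq::scaling}
\int_0^{K/\ell}s^{\alpha-1}D(bs)\,ds\asymp\EE_\ell,
\end{equation}
with constants depending on $K$ and $b$.

We start from the lower bound. There is a constant $B$ such that, for small $s$ and $\theta\le s$,
$$\rho_s(\cos\theta)\ge1-v(s)-O(s^{2H})\ge1-v(Bs).$$
If $s\le1/\ell$, on the support of $\Phi_s$ we thus have $P_\ell\ge1/2$ and $\Psi'(\rho_s)\ge D(Bs)$. Since $\Phi_s\ge0$, \eqref{eq::var} and \eqref{eq::scaling} give $\CC_\ell\ge\frac12\int_0^{1/\ell}w(s)D(Bs)\,ds\gtrsim\EE_\ell$.

For the upper bounds, fix $r\in[0,s_0]$. Let $\Gamma_j$ be the part of $\rho_r$ with degrees $2^j\le n+1<2^{j+1}$, and let $S_j=\Gamma_0+\dots+\Gamma_j$, $S_{-1}=0$. From $S_j^q-S_{j-1}^q\preceq q\Gamma_jS_j^{q-1}$ we get
$$\Psi(\rho_r)\preceq\sum_{j\ge0}\Gamma_j\Psi'(S_j).$$
By Condition \ref{cond::1}, $1-S_j(1)\gtrsim2^{-2Hj}$, and $S_j^{(i)}(1)\lesssim2^{(2i-2H)j}$ for $i=1,2$. Choose a constant $b\in(0,s_0]$ so small that $v(b2^{-j})\le(1-S_j(1))/2$ for all $j$ and $r$. Then \eqref{eq::deriv} gives
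$$\Psi^{(i+1)}(S_j(1))\lesssim2^{2Hij}D(b2^{-j}),\qquad i=0,1,2.$$
By the chain rule and \eqref{eq::moments}, the numbers $p_n=(2n+1)\widehat{\Psi'(S_j)}(n)\ge0$ satisfy
$$\sum_n p_n\lesssim D(b2^{-j}),\qquad \sum_n n^4p_n\lesssim2^{4j}D(b2^{-j}).$$
We now apply \eqref{eq::product} to $\Gamma_j\Psi'(S_j)$. When $2^{j+1}\le\ell/2$, only the terms with $n\ge\ell/2$ contribute. Using \eqref{eq::coarse}, we obtain
$$
\widehat{\Psi(\rho_r)}(\ell)\lesssim\sum_{j\ge0}\left(\eta_{2^j-1}+(1+r2^j)^{\alpha-4}\right)e_j,\qquad e_j=2^{-\alpha j}\min\{1,(2^j/\ell)^4\}\,D(b2^{-j}).
$$
Since $\alpha<4$, the monotonicity of $D$ and \eqref{eq::scaling} give
$$
\sum_{j\ge0}e_j\lesssim\EE_\ell,\qquad \sum_{2^j\le\ell/\sqrt K}e_j\lesssim K^{(\alpha-4)/2}\,\ell^{-\alpha}D(b/\ell)\lesssim K^{H-1}\EE_\ell .
$$
The choice $r=0$ proves $\CC_\ell\lesssim\EE_\ell$. If $r=K/\ell$ and $2^j>\ell/\sqrt K$, the coefficient of $e_j$ is at most $o(1)+K^{H-1}$, and \eqref{eq::negl} follows.
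\end{proof}

\section{High-frequency asymptotics}\label{sec::high-freq}

We can now state the main result. The transform is allowed to depend on $\ell$, which will be needed in the Hilbert-valued case.

\begin{theorem}[High-frequency limit theorem]\label{theo::limit}
Assume Condition \ref{cond::1}, and let $F\in L^2(\gamma;\R)$ be nonconstant, possibly depending on $\ell$. Every sequence $\ell\to\infty$ has a subsequence along which the following hold, for some positive measure $\mu$ on $\R$ with $\int g_1\,d\mu\le1$.
\begin{enumerate}
\item[(a)] $\hat\CC_\ell/\CC_\ell\to V_\mu(1)$ in probability.
\item[(b)] If $\psi_\ell\in\mathcal Y_\ell$ and $\psi_\ell^2\rightharpoonup\kappa$ weakly in $L^{4/3}(\sigma)$, then $a(\psi_\ell)/\sqrt{\CC_\ell}\to\sqrt{V_\mu(\kappa)}\,Z$ stably. In particular, if no two of the points $x_1,\dots,x_n$ are equal or antipodal, then
$$
\left(\frac{T_\ell(x_i)}{\sqrt{\Var T_\ell(x_i)}}\right)_{i\le n}\longrightarrow\left(\sqrt{V_\mu(\kappa_{x_i})}\,Z_i\right)_{i\le n}\quad\text{stably},
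$$
where $Z_1,\dots,Z_n$ are independent copies of $Z$.
\item[(c)] $\CC_\ell(\beta Z_0)/\CC_\ell\to(\mu*g_{1-\beta^2})(\beta Z_0)$ in probability.
\end{enumerate}
\end{theorem}

\begin{remark}
A positive measure is determined by its convolution with a Gaussian density, by uniqueness of Laplace transforms. Thus (c) identifies $\mu$ in terms of second moments only. The measure $\kappa_x\,d\sigma$ is the average of the uniform measures on the great circles through $x$. The limiting variance at $x$ therefore depends on the values of $G$ on the whole sphere, and not only near $x$.
\end{remark}

For the proof we divide $F$ by $\sqrt{\CC_\ell}$, so that $\CC_\ell=1$. We first localize both in scale and in level. Fix integers $K,J\ge1$ and a smooth function $\chi_J:\R\to[0,1]$ with compact support, equal to $1$ on $[-J,J]$. Set
$$f_s=\chi_JU_s',\qquad \tilde u_s(y)=f_s(G_s(y)).$$
Let $\tilde M(\psi)$ and $\tilde Q(\psi)$ be defined as in \eqref{eq::ito} and \eqref{eq::Q}, with $r=K/\ell$ and with $\tilde u_s$ in place of $u_s$.

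\begin{lemma}\label{lemma::main}
Every sequence $\ell\to\infty$ has a subsequence along which the following holds. For all $K,J$ there is a finite positive measure $\mu^{K,J}$ such that, whenever $\psi_\ell\in\mathcal Y_\ell$ and $\psi_\ell^2\rightharpoonup\kappa$ weakly in $L^{4/3}(\sigma)$, the sequence $\tilde Q(\psi_\ell)$ is bounded in $L^2$ and
$$
\tilde Q(\psi_\ell)\to V_{\mu^{K,J}}(\kappa)\quad\text{in }L^1 .
$$
The measures $\mu^{K,J}$ increase with $K$, and $\mu^{K,J'}=\mu^{K,J}$ on $(-J,J)$ for $J'\ge J$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma::main}]
In this proof constants may depend on $K$ and $J$. Write $\psi=\psi_\ell$ and $N_s=D(s/2)$. The density of $G_s(y)$ is bounded below on the support of $\chi_J$. By \eqref{eq::deriv} with $\varepsilon=v(s)-v(s/2)\asymp s^{2H}$, we get, in Lebesgue norms on $\R$,
\begin{equation}\label{eq::fs}
\|f_s\|_2^2\lesssim N_s,\qquad\|f_s'\|_2^2\lesssim s^{-2H}N_s,\qquad\|f_s\|_\infty^2\le\|f_s\|_2\|f_s'\|_2\lesssim s^{-H}N_s .
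\end{equation}
In particular, Lemma \ref{lemma::two} applies to $h_s=f_s^2$. Proposition \ref{prop::order} and \eqref{eq::scaling} give
\begin{equation}\label{eq::mass}
\int_0^{K/\ell}w(s)N_s\,ds\lesssim1 .
\end{equation}

\emph{Step 1: concentration given the coarse field.} Let $X_s(y,y')=\tilde u_s(y)\psi(y)\tilde u_s(y')\psi(y')$, so that
\begin{equation}\label{eq::amgm}
2|X_s(y,y')|\le\tilde u_s(y)^2\psi(y)^2+\tilde u_s(y')^2\psi(y')^2 .
\end{equation}
Since $\Phi_s$ is a probability kernel, Lemma \ref{lemma::two}, \eqref{eq::young} and \eqref{eq::mass} show that $\Ex\tilde Q(\psi)^2\lesssim\|\psi^2\|_{L^{4/3}}^2$.

Fix $r\in(0,s_0]$ and take $\ell\ge K/r$. Let $s,t\le K/\ell$, $d(y,y')\le s$ and $d(z,z')\le t$. Given $\FF_r$, the variables $X=X_s(y,y')$ and $X^*=X_t(z,z')$ are independent, unless the four points are within distance $3r$ of each other. In the latter case we use
$$
\Ex\,|\operatorname{Cov}(X,X^*\mid\FF_r)|\le\Ex|XX^*|+\Ex\big[|X|\,\Ex[|X^*|\mid\FF_r]\big].
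$$
We bound the right-hand side by \eqref{eq::amgm} and Lemma \ref{lemma::two}, noting that $r^{-H}\lesssim d^{-H}$ at distances $d\le3r$. After integration, \eqref{eq::young} and \eqref{eq::mass} give
\begin{equation}\label{eq::conc}
\Ex\big(\tilde Q(\psi)-\Ex[\tilde Q(\psi)\mid\FF_r]\big)^2\lesssim r^{1-H}\|\psi^2\|_{L^{4/3}}^2 .
\end{equation}

\emph{Step 2: the conditional mean.} Keep $r$ fixed. Define $\theta_s(a,\delta)=f_s(a+\delta)f_s(a-\delta)$. By \eqref{eq::fs} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq::theta}
\|\theta_s(\cdot,\delta)\|_1\lesssim N_s,\qquad\|\theta_s(\cdot,\delta)-\theta_s(\cdot,\delta')\|_1\lesssim|\delta-\delta'|\,s^{-H}N_s .
\end{equation}
For $d(y,y')\le s$, let $\delta=(G_s(y)-G_s(y'))/2$ and $\Theta_s(a,\langle y,y'\rangle)=\Ex\,\theta_s(a,\delta)$. Write $\delta=\delta_1+\delta_2$, where $\delta_2=(G_r(y)-G_r(y'))/2$. Given $\FF_r$, the half-sum $(G_s(y)+G_s(y'))/2$ is Gaussian and independent of $\delta_1$. Its mean is $G_r(y)-\delta_2$ and its variance is
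$$\tau=v(r)-v(s)-\Var\delta_1=v(r)-O(s^{2H}).$$
Therefore
$$
\Ex[\tilde u_s(y)\tilde u_s(y')\mid\FF_r]=\int g_\tau(a-G_r(y)+\delta_2)\,\Ex_{\delta_1}\theta_s(a,\delta_1+\delta_2)\,da ,
$$
where $\Ex_{\delta_1}$ integrates over $\delta_1$ only.

We make two replacements in this formula. First, we replace the Gaussian density by $g_{v(r)}(a-G_r(y))$. By \eqref{eq::theta}, the error is at most $C_r(|\delta_2|+s^{2H})N_s$. Second, we replace $\delta_2$ inside $\theta_s$ by an independent copy and average over it, which produces $\Theta_s$. The error is at most $C_r(|\delta_2|+\Ex|\delta_2|)s^{-H}N_s$. By \eqref{eq::incr}, $\Ex|\delta_2|=o(s^H)$. Hence, uniformly over $d(y,y')\le s\le K/\ell$,
$$
\Ex\left|\Ex[\tilde u_s(y)\tilde u_s(y')\mid\FF_r]-\int g_{v(r)}(a-G_r(y))\,\Theta_s(a,\langle y,y'\rangle)\,da\right|=o(1)\,N_s .
$$
We insert this into the definition of $\tilde Q$ and integrate over $y'$ by means of \eqref{eq::funk}. By \eqref{eq::mass}, the result is
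\begin{equation}\label{eq::mean}
\Ex[\tilde Q(\psi)\mid\FF_r]=\int(\mu_\ell*g_{v(r)})(G_r(y))\,\psi(y)^2\,d\sigma(y)+o_{L^1}(1),
\end{equation}
where $\mu_\ell$ is the signed measure with density
\begin{equation}\label{eq::mul}
\mu_\ell(a)=\int_0^{K/\ell}w(s)\,\frac12\int_{-1}^1\Theta_s(a,t)\Phi_s(t)P_\ell(t)\,dt\,ds .
\end{equation}
Note that $\mu_\ell$ depends neither on $r$ nor on $\psi$.

\emph{Step 3: the limit.} By \eqref{eq::mass} and \eqref{eq::theta}, the $\mu_\ell$ have bounded total variation. They are supported in the convex hull of the support of $\chi_J$. Along a diagonal subsequence they thus converge weakly to a signed measure $\mu^{K,J}$, for all $K$ and $J$. Then $\mu_\ell*g_{v(r)}$ converges uniformly. By \eqref{eq::condV}, the right-hand side of \eqref{eq::mean} tends in $L^1$ to $\Ex[V_{\mu^{K,J}}(\kappa)\mid\FF_r]$. Letting $r\to0$ and using \eqref{eq::conc}, we obtain the claimed convergence.

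Take $\psi_\ell=\psi_{\ell,x}$. Since $\tilde Q\ge0$, we have $\int(\mu^{K,J}*g_{v(r)})(G_r)\kappa_x\,d\sigma\ge0$ almost surely. The field $G_r$ lies with positive probability in any uniform neighborhood of any constant. Hence $\mu^{K,J}*g_{v(r)}\ge0$ everywhere, and $\mu^{K,J}\ge0$ follows by letting $r\to0$. The same argument applies to $\mu^{K+1,J}-\mu^{K,J}$, because $\tilde Q$ increases with $K$.

Finally, for $|a|\le J-\varepsilon$, the functions $\theta_s(a,\delta)$ associated with $J$ and $J'$ coincide unless $|\delta|>\varepsilon$. This event has probability $o(1)$, and the last assertion follows from \eqref{eq::mass} and \eqref{eq::theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo::limit}]
Take the subsequence given by Lemma \ref{lemma::main}. Let $\mu^K$ be the measure that agrees with $\mu^{K,J}$ on $(-J,J)$ for every $J$, and let $\mu$ be the increasing limit of the $\mu^K$. Consider the events
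$$\Omega_J=\Big\{\sup_{s,y}|G_s(y)|\le J-1\Big\},$$
whose probabilities tend to one by \eqref{eq::sup}. On $\Omega_J$ we have $\tilde M=M_{K/\ell}$, $\tilde Q=Q_{K/\ell}$, and $\Lambda^a(\kappa)=0$ for $|a|\ge J$. Thus $V_{\mu^{K,J}}(\kappa)=V_{\mu^K}(\kappa)$ on $\Omega_J$, and
\begin{equation}\label{eq::QK}
Q_{K/\ell}(\psi_\ell)\to V_{\mu^K}(\kappa)\quad\text{in probability}.
\end{equation}
Since $\Ex Q_{K/\ell}(\psi_{\ell,x})\le1$, Fatou's lemma gives $\int g_1\,d\mu^K\le1$, and hence $\int g_1\,d\mu\le1$.

\emph{Proof of (b).} By \eqref{eq::QK} and Lemma \ref{lemma::stable} in the Appendix, $M_{K/\ell}(\psi_\ell)\to\sqrt{V_{\mu^K}(\kappa)}\,Z$ stably. By \eqref{eq::var} and \eqref{eq::negl},
\begin{equation}\label{eq::A}
\limsup_\ell\Ex A_{K/\ell}(\psi_\ell)^2\lesssim K^{H-1}\int\kappa\,d\sigma .
\end{equation}
Letting $K\to\infty$ proves the first claim. For the second, apply the first to $\psi_\ell=\sum_it_i\psi_{\ell,x_i}$, for which $\kappa=\sum_it_i^2\kappa_{x_i}$ by \eqref{eq::weak}.

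\emph{Proof of (a).} Fix $K$ and $J$, and write $\tilde M_x=\tilde M(\psi_{\ell,x})$ and $V_x=V_{\mu^{K,J}}(\kappa_x)$. For $x'\ne\pm x$, Lemmas \ref{lemma::main} and \ref{lemma::stable} show that $(\tilde M_x,\tilde M_{x'})$ converges stably to $(\sqrt{V_x}Z_1,\sqrt{V_{x'}}Z_2)$. Let $h$ be bounded and continuous, and set $\bar h_x=\int h(\sqrt{V_x}z)\,d\gamma(z)$. Then
$$\Ex[(h(\tilde M_x)-\bar h_x)(h(\tilde M_{x'})-\bar h_{x'})]\to0 .$$
Integrating over $x$ and $x'$, we find that $\int h(\tilde M_x)\,d\sigma(x)\to\int\bar h_x\,d\sigma(x)$ in $L^2$.

By the Burkholder--Davis--Gundy inequality, $\Ex\tilde M_x^4\lesssim\Ex\tilde Q(\psi_{\ell,x})^2$, which is bounded uniformly in $x$ and $\ell$. We may therefore take $h(t)=\min(t^2,n)$ and let $n\to\infty$. Since $\int\kappa_x\,d\sigma(x)=1$, this gives
$$\int\tilde M_x^2\,d\sigma(x)\to V_{\mu^{K,J}}(1)\quad\text{in }L^1.$$
Restricting to $\Omega_J$ and letting $J\to\infty$, we get $\int M_{K/\ell}(\psi_{\ell,x})^2d\sigma(x)\to V_{\mu^K}(1)$ in probability. We conclude by \eqref{eq::basic}, \eqref{eq::A} and the triangle inequality in $L^2(\sigma)$, letting $K\to\infty$.

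\emph{Proof of (c).} Let $\psi=\psi_{\ell,x}$. As $Z_0$ is $\FF_{s_0}$-measurable,
$$
\CC_\ell(\beta Z_0)=\Ex[a(\psi)^2\mid Z_0]=\Ex[A_{K/\ell}(\psi)^2\mid Z_0]+\Ex[Q_{K/\ell}(\psi)\mid Z_0].
$$
The first term on the right is controlled by \eqref{eq::A}. For the second, define
$$
\varepsilon_J(z)=\sup_{|a|\ge J,\ 0\le s\le s_0}\frac{g_{1-v(s)-\beta^2}(a-\beta z)}{g_{1-v(s)}(a)} .
$$
Since $1-v(s)\ge R_0>\beta^2$, we have $\varepsilon_J(z)\to0$ as $J\to\infty$, for every $z$. Moreover, $\Ex[(u_s-\tilde u_s)^2(y)\mid Z_0]\le\varepsilon_J(Z_0)D(s)$. As $k_s*$ is a contraction,
$$
\Ex\Big[\big(Q_{K/\ell}(\psi)^{1/2}-\tilde Q(\psi)^{1/2}\big)^2\,\Big|\,Z_0\Big]\le\varepsilon_J(Z_0)\int_0^{K/\ell}w(s)D(s)\,ds\le B_K\,\varepsilon_J(Z_0),
$$
where $B_K$ is a bound for the integral, independent of $J$ and $\ell$. By Lemma \ref{lemma::main} and \eqref{eq::condV}, $\Ex[\tilde Q(\psi)\mid Z_0]\to(\mu^{K,J}*g_{1-\beta^2})(\beta Z_0)$ in $L^1$. Also, $\int g_1\,d\mu^{K,J}=\lim_\ell\Ex\tilde Q(\psi)\le B_K$. The part of $\mu^{K,J}$ outside $(-J,J)$ thus contributes at most $B_K\varepsilon_J(Z_0)$ to the convolution. Letting $J\to\infty$ and then $K\to\infty$ completes the proof.
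\end{proof}

\subsection{Equivalence of ergodicity and Gaussianity}\label{sec::equiv}

We return to $\hilbert$-valued transforms. Let $\hilbert_F$ be the set of $f\in\hilbert$ such that $\langle F,f\rangle_\hilbert$ is not a.e.\ constant, and let $d_{\rm Kol}$ be the Kolmogorov distance.

\begin{theorem}[Ergodicity and Gaussianity]\label{theo::equiv}
Assume Condition \ref{cond::1}, and let $F\in L^2(\gamma;\hilbert)$ be nonconstant. The following statements, in which $\ell\to\infty$, are equivalent:
\begin{enumerate}
\item[(i)] $\displaystyle\sup_{f\in\hilbert_F}\Ex\left|\frac{\langle\hat{\mathscr F}_\ell f,f\rangle_\hilbert}{\langle\mathscr F_\ell f,f\rangle_\hilbert}-1\right|\to0$;
\item[(ii)] $\displaystyle\sup_{f\in\hilbert_F}d_{\rm Kol}\left(\frac{\langle T_\ell(x),f\rangle_\hilbert}{\sqrt{\Var\langle T_\ell(x),f\rangle_\hilbert}},Z\right)\to0$, for one (hence every) $x\in\s$;
\item[(iii)] $\displaystyle\sup_{f\in\hilbert_F}\Ex\left|\frac{\langle\mathscr F_\ell(\beta Z_0)f,f\rangle_\hilbert}{\langle\mathscr F_\ell f,f\rangle_\hilbert}-1\right|\to0$.
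\end{enumerate}
The equivalence also holds along any given sequence of frequencies.
\end{theorem}

\begin{remark}
For $\hilbert=\R$, (ii) is high-frequency Gaussianity as defined in \cite{MP:ergodicity}. Statement (i) is high-frequency ergodicity, with convergence in $L^1$ in place of $L^2$, since $F(G)$ need not have a fourth moment. Statement (iii) is a criterion on power spectra alone: both properties hold exactly when adding a constant to the underlying field has asymptotically no effect on the spectrum of the transform.
\end{remark}

\begin{proof}[Proof of Theorem \ref{theo::equiv}]
Take any sequence $f_\ell\in\hilbert_F$, and apply Theorem \ref{theo::limit} to the transforms $\langle F,f_\ell\rangle_\hilbert$. It suffices to show that, along the resulting subsequence, each of the three quantities evaluated at $f_\ell$ tends to zero if and only if $\mu$ is the Lebesgue measure.

Nonnegative variables with mean one converge to $1$ in $L^1$ if and only if they do so in probability. Also, $\sqrt V Z$ is standard Gaussian if and only if $V=1$ almost surely, by uniqueness of Laplace transforms. The three convergences are therefore equivalent, respectively, to the almost sure identities
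$$
V_\mu(1)=1,\qquad V_\mu(\kappa_x)=1,\qquad(\mu*g_{1-\beta^2})(\beta Z_0)=1 .
$$
If $\mu$ is the Lebesgue measure, all three hold by the occupation formula. Conversely, each of the first two implies the third by \eqref{eq::condV}. The third means that the continuous function $\mu*g_{1-\beta^2}$ equals $1$, which forces $\mu$ to be the Lebesgue measure.
\end{proof}

\subsection{Some explicit cases}

We first consider the Gaussian Sobolev space $W^{1,2}(\gamma;\hilbert)$, which contains polynomials, exponentials and Lipschitz functions.

\begin{corollary}[Sobolev transforms]\label{cor::sob}
If $F\in W^{1,2}(\gamma;\hilbert)$, then
$$
\Ex\left\|\frac{\hat{\mathscr F}_\ell}{C_\ell}-\int_\s F'(G(y))\otimes F'(G(y))\,d\sigma(y)\right\|_1\to0,
$$
where $\|\cdot\|_1$ is the trace norm. If $F$ is real-valued and nonconstant, then $\CC_\ell\sim C_\ell\int F'^2d\gamma$, and Theorem \ref{theo::limit} holds along the full sequence with $\mu(da)=F'(a)^2da/\int F'^2d\gamma$. In this case, ergodicity and Gaussianity hold if and only if $|F'|$ is a.e.\ constant.
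\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor::sob}]
Let $F$ be real-valued and nonconstant, and do not normalize it. As $s\to0$, we have $\Psi'(\rho_s)\to\Psi'(1)=\int F'^2d\gamma$, uniformly on the support of $\Phi_s$. Moreover, $C_\ell^{-1}\int_0^{K/\ell}w(s)\widehat\Phi_s(\ell)\,ds\to1$ as $\ell\to\infty$ and then $K\to\infty$, by \eqref{eq::coarse}. The asymptotics of $\CC_\ell$ follow from \eqref{eq::var} and \eqref{eq::negl}. Since $f_s\to\chi_JF'$ in $L^2(\R)$, we also have $\Theta_s(\cdot,t)\to\chi_J^2F'^2$ in $L^1(\R)$, uniformly for $t$ in the support of $\Phi_s$. Hence \eqref{eq::mul} identifies $\mu$. By Theorem \ref{theo::limit}(a), $\hat\CC_\ell/C_\ell\to\int F'(G)^2d\sigma$ in probability. The convergence is in $L^1$, because the expectations converge.

For general $\hilbert$, polarization gives the $L^1$ convergence of every matrix entry of $\hat{\mathscr F}_\ell/C_\ell$. Let $\Pi$ be a finite-rank orthogonal projection and $\Pi^\perp=I-\Pi$. Proposition \ref{prop::order}, applied to each coordinate, gives
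$$\Ex\Tr(\Pi^\perp\hat{\mathscr F}_\ell\Pi^\perp)\lesssim C_\ell\int\|\Pi^\perp F'\|_\hilbert^2\,d\gamma .$$
Every nonnegative nuclear operator $S$ satisfies $\|S-\Pi S\Pi\|_1\le2\big(\Tr S\cdot\Tr(\Pi^\perp S\Pi^\perp)\big)^{1/2}$. The claim follows by letting $\Pi$ increase to $I$.
\end{proof}

Both properties thus fail for every non-affine $C^1$ function in $W^{1,2}(\gamma;\R)$, while they hold for $F(z)=|z|$. In the last two examples, $F$ lies outside the Sobolev space and $\CC_\ell/C_\ell\to\infty$, so that no fixed Wiener chaos contributes to the limit.

\begin{corollary}[Excursion sets]\label{cor::exc}
Let $F=\mathbf 1_{(u,\infty)}$, $u\in\R$. Then $\CC_\ell\asymp\ell^{-2-H}$, and Theorem \ref{theo::limit} holds along the full sequence with $\mu=\delta_u/g_1(u)$. In particular,
$$
\frac{\hat\CC_\ell}{\CC_\ell}\to\frac{\Lambda^u(1)}{\Ex\Lambda^u(1)}\quad\text{in }L^1,
$$
and the field is neither high-frequency ergodic nor high-frequency Gaussian.
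\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor::exc}]
Here $U_s'=g_{v(s)}(\cdot-u)$ and $D(s)\asymp s^{-H}$, so that Proposition \ref{prop::order} gives the order of $\CC_\ell$. If $|a-u|\ge\varepsilon$, one of the two factors in $\theta_s(a,\delta)$ is $O(s^n)$ for every $n$. Hence every limit $\mu$ is carried by $\{u\}$. For the same reason, if $J>|u|$, then $\Ex Q_{K/\ell}(\psi_{\ell,x})-\Ex\tilde Q(\psi_{\ell,x})\to0$ after normalization. Lemma \ref{lemma::main} and \eqref{eq::negl} now give $\int g_1\,d\mu=1$, which determines $\mu$.
\end{proof}

\begin{corollary}[A nowhere differentiable transform]\label{cor::wei}
Let $F(z)=\sum_{j\ge0}2^{-j/2}\cos(2^jz)$. Then $F(G)$ is high-frequency ergodic and high-frequency Gaussian.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor::wei}]
The Weierstrass function $F$ is not in $W^{1,2}(\gamma;\R)$, so $D(0+)=\infty$ and $\CC_\ell/C_\ell\to\infty$ by Proposition \ref{prop::order}. The sum of the first $n$ terms has spectrum $O(C_\ell)=o(\CC_\ell)$, and the remainder has period $2\pi2^{-n}$. Since $\CC_\ell(b)^{1/2}$ is a seminorm in $F$, Theorem \ref{theo::limit}(c) shows that $\mu*g_{1-\beta^2}$ has all these periods, for every limit $\mu$. It is therefore constant.

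To identify the constant, take $\beta<\beta_1<\sqrt{C_0}$. The function $b\mapsto\CC_\ell(b)/\CC_\ell$ is the convolution of $g_{\beta_1^2-\beta^2}$ with the analogous function for $\beta_1$. The latter is nonnegative, is $2\pi$-periodic, and has mean one under $g_{\beta_1^2}$. Hence $\CC_\ell(b)/\CC_\ell$ is bounded uniformly in $b$ and $\ell$. Taking expectations in (c), we see that the constant is $1$, and Theorem \ref{theo::equiv} applies.
\end{proof}

\section*{Appendix}

The following lemma is a special case of classical stable limit theorems for martingales \cite{JS:03}. We include its short proof. The filtration $(\FF_s)$ is the one of Section \ref{sec::scale}, with $s$ decreasing to $0$.

\begin{lemma}\label{lemma::stable}
Let $r_\ell\to0$. Let $M_\ell$ be the terminal value of a continuous martingale on $[0,r_\ell]$ that starts from zero at $s=r_\ell$, and let $Q_\ell$ be its total quadratic variation. If $Q_\ell\to V$ in probability, then $M_\ell\to\sqrt V\,Z$ stably.
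\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma::stable}]
Stop the martingale when its quadratic variation reaches $n$, and call $M_\ell^n$ the terminal value. The variable
$$E_\ell=\exp\big(itM_\ell^n+t^2\min(Q_\ell,n)/2\big)$$
is bounded by $e^{t^2n/2}$, and $\Ex[E_\ell\mid\FF_{r_\ell}]=1$. Every bounded variable $Y'$ is the $L^1$ limit of $\Ex[Y'\mid\FF_r]$ as $r\to0$, so that $\Ex[Y'E_\ell]\to\Ex Y'$. Choosing $Y'=Ye^{-t^2\min(V,n)/2}$, we get
$$\Ex[Ye^{itM_\ell^n}]\to\Ex[Ye^{-t^2\min(V,n)/2}].$$
Since $M_\ell^n=M_\ell$ on $\{Q_\ell<n\}$, the result follows by letting $n\to\infty$.
\end{proof}

\end{document}
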